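\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,cite}
\usepackage{hyperref}
\hypersetup{hidelinks}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Generic applied fields in the PNPNS system]{Generic applied fields prevent ionic blow-up in the three-dimensional Poisson-Nernst-Planck-Navier-Stokes system}
\author{Claude}
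\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the incompressible Poisson-Nernst-Planck-Navier-Stokes (PNPNS) system driven by a uniform axial electric field. The domain is a three-dimensional periodic capillary with no-slip, blocking and Robin conditions on the wall, or the torus. The number of ionic species, their valences and diffusivities, and the size of the data are arbitrary. In this generality it is not known whether the concentrations can blow up, even without a fluid. We prove that they do not for a generic field: if the time integral of the field lies in a certain dense $G_\delta$ set of continuous paths, then all finite energy velocities and bounded concentrations give rise to global solutions whose concentrations are bounded on every finite time interval. With Stokes coupling the solution is unique. For data of a given size and on a given time interval, the same is true for a high-frequency sinusoidal field that displaces the ions by an arbitrarily small amount. On the torus such a field works for all time, and the concentrations converge exponentially. The case of zero field remains open.
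\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S1}

This paper is about the regularity of solutions of the Poisson-Nernst-Planck-Navier-Stokes (PNPNS) system, which describes an electrolyte made of an incompressible viscous solvent and $N$ species of ions. In the presence of a spatially uniform applied field $E(t)e$, where $e=(0,0,1)$, the equations are
\begin{align}
&\partial_tu+\beta\,(u\cdot\nabla)u+\nabla p=\mu\Delta u+\varrho\,(Ee-\nabla\Phi),\qquad \div u=0,\label{e.u}\\
&\partial_tc_j+\div(c_ju)=D_j\div\big(\nabla c_j+z_jc_j(\nabla\Phi-Ee)\big),\qquad j=1,\dots,N,\label{e.c}\\
&-\kappa\Delta\Phi=\varrho:=\sum_{j=1}^Nz_jc_j.\label{e.Phi}
\end{align}
Here $u$ and $p$ are the velocity and the pressure, $c_j\ge0$ are the concentrations, $\varrho$ is the charge density and $\Phi$ is the potential that it generates. The viscosity $\mu$, the permittivity $\kappa$ and the diffusivities $D_j$ are positive constants, and the valences $z_j$ are nonzero real numbers. We write $b_j=D_jz_j$ for the signed mobilities. The value $\beta=1$ gives the Navier-Stokes coupling and $\beta=0$ gives the Stokes coupling.

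The domain is $\Omega=\Sigma\times\T$, with $\T=\R/\mathbb Z$ and $x=(x',x_3)$. In the main case $\Sigma\subset\R^2$ is a smooth bounded domain, so that $\Omega$ is a capillary with the field applied along its axis, as in electro-osmosis. We prescribe
\begin{equation}\label{e.ic}
(u,c_j)|_{t=0}=(u_0,c_j^0)
\end{equation}
and, with $\nu$ the outer normal,
\begin{equation}\label{e.bc}
u=0,\qquad \partial_\nu c_j+z_jc_j\partial_\nu\Phi=0,\qquad \partial_\nu\Phi+\tau\Phi=V\qquad\text{on }\partial\Omega.
\end{equation}
These are the no-slip, blocking and Robin conditions. The constant $\tau$ is positive and $V$ is any smooth function on $\partial\Omega$; it may depend on $x_3$. We also allow $\Sigma=\T^2$. In that case \eqref{e.bc} and all boundary integrals are dropped, and $u$, $\Phi$ and $\varrho$ are taken with mean zero.

Most of the literature concerns $E=0$. In two dimensions, global strong solutions exist for all data and any number of species; see Bothe, Fischer and Saal \cite{BFS} for the conditions \eqref{e.bc}, and Constantin and Ignatova \cite{CI} for a Dirichlet potential. In three dimensions, Fischer and Saal \cite{FS} constructed global weak solutions. Marroquin and Wang \cite{MW} constructed them for a compressible solvent and obtained \eqref{e.u}-\eqref{e.Phi} in the low Mach number limit. For all these weak solutions the concentrations are controlled at each time only in $L\log L$.

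Whether the concentrations stay bounded in three dimensions is a basic open question. Constantin, Ignatova and Lee \cite{CIL}, and Lee \cite{Le} for the conditions \eqref{e.bc}, proved global regularity with Stokes coupling in two cases: two species, or equal diffusivities together with valences of equal magnitude. Both papers point out that the general case is open even without a fluid. For general species, Abdo and Ghazale \cite{AG} recently treated data that are small in the critical space $L^{3/2}$, and they list large data as an open problem. The work on randomly forced versions of the system that we know of \cite{QW,AHL,LLW} does not remove these restrictions for the three-dimensional system.

We show that the restrictions on the species and on the data can all be removed when the applied field is generic.

\subsection{Main results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $L^pL^q$ for $L^p(0,T;L^q(\Omega))$. Let $\cH$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$, restricted to mean zero fields on the torus, and let $\cV=\cH\cap H_0^1(\Omega)^3$. Let $P$ be the projection onto $\cH$ and $A=-P\Delta$ the Stokes operator. We say that the data have \emph{size at most $R$} if
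\begin{equation}\label{e.data}
u_0\in\cH,\qquad \|u_0\|\le R,\qquad 0\le c_j^0\le R\quad(j=1,\dots,N).
\end{equation}

The field by itself displaces the $j$-th species by $b_jX(t)e$, where
\[
X(t)=\int_0^tE(s)\,ds .
\]
The system can be written in terms of $X$ alone. It then makes sense for every $X$ in
\[
\cX=\{X\in C([0,\infty)):X(0)=0\},
\]
which we equip with the topology of locally uniform convergence. To this end let
\begin{equation}\label{e.J}
J_j=c_ju-D_j\nabla c_j-b_jc_j\nabla\Phi,\qquad (\tilde c_j,\tilde J_j)(x,t)=(c_j,J_j)(x+b_jX(t)e,t),
\end{equation}
\begin{equation}\label{e.w}
(w,G)(x,t)=\sum_{j=1}^Nz_j\int_0^{X(t)}(c_j,J_j)(x+b_j\xi e,t)\,d\xi,
\end{equation}
and define the corrector $W$ by
\begin{equation}\label{e.W}
W=\partial_tZ,\qquad\text{where}\quad \partial_tZ+\mu AZ=P(we),\quad Z(0)=0.
\end{equation}
We call $(u,c)$, with $c=(c_1,\dots,c_N)$, a \emph{bounded solution} on $[0,T]$ if the following hold.
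\begin{itemize}
\item $u\in L^2(0,T;\cH)$, $0\le c_j\in L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1(\Omega))$, and $\Phi$ solves \eqref{e.Phi} with the Robin condition.
\item $\tilde c_j\in H^1(0,T;H^1(\Omega)')$, $\tilde c_j(0)=c_j^0$, and
\begin{equation}\label{e.cweak}
\langle\partial_t\tilde c_j,\eta\rangle=(\tilde J_j,\nabla\eta)\qquad\text{for all }\eta\in H^1(\Omega).
\end{equation}
\item The field $v=u-W$ belongs to $C_{\rm weak}([0,T];\cH)\cap L^2(0,T;\cV)$, $v(0)=u_0$, and for all $\varphi\in\cV$
\begin{equation}\label{e.vweak}
\frac{d}{dt}(v,\varphi)+\mu(\nabla v,\nabla\varphi)=\beta\big((u\cdot\nabla)\varphi,u\big)-(\varrho\nabla\Phi,\varphi)-(G,\nabla\varphi_3).
\end{equation}
\item For every $t\in[0,T]$,
\begin{equation}\label{e.venergy}
\tfrac12\|v(t)\|^2+\mu\int_0^t\|\nabla v\|^2\le\tfrac12\|u_0\|^2+\int_0^t\Big[\beta\big((u\cdot\nabla)v,W\big)-(\varrho\nabla\Phi,v)-(G,\nabla v_3)\Big].
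\end{equation}
\end{itemize}
A \emph{global} bounded solution is one that is a bounded solution on every $[0,T]$. When $E$ is bounded this is the usual notion: the $c_j$ are bounded weak solutions of \eqref{e.c}, and $u$ is a Leray-Hopf solution of \eqref{e.u}. This is checked in Lemma~\ref{l.equiv}.

In everything below, $\Sigma$, $N$, $z_j$, $D_j$, $\mu$, $\kappa$, $\tau$, $V$ and $\beta$ are arbitrary but fixed, and constants may depend on them. Our first theorem provides fields that work for all data and all times at once.

\begin{theorem}[Generic fields]\label{T1}
There is a dense $G_\delta$ set $\mathcal G\subset\cX$ such that the following hold for every $X\in\mathcal G$.
\begin{enumerate}
\item For all $u_0\in\cH$ and $0\le c_j^0\in L^\infty(\Omega)$, problem \eqref{e.u}-\eqref{e.bc} has a global bounded solution. It is unique if $\beta=0$.
\item For all $R,T>0$ there is $M=M(R,T,X)$ such that every bounded solution on an interval $[0,T']\subset[0,T]$, with data of size at most $R$, satisfies $c_j\le M$.
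\end{enumerate}
\end{theorem}

The second theorem exhibits explicit fields.

\begin{theorem}[Alternating fields]\label{T2}
Let $R,T,a>0$ and $E_0\in L^\infty(0,T)$. There are $M=M(R,T,a)$ and $\omega_*$ such that the following hold for
\begin{equation}\label{e.AC}
E(t)=E_0(t)+a\omega\cos\omega t,\qquad\omega\ge\omega_*,
\end{equation}
and all data of size at most $R$. Problem \eqref{e.u}-\eqref{e.bc} has a bounded solution on $[0,T]$, which is unique if $\beta=0$. Every bounded solution on an interval $[0,T']\subset[0,T]$ satisfies $c_j\le M$.
\end{theorem}

On the torus the frequency can be chosen independently of $T$.

\begin{theorem}[Large-time behavior]\label{T3}
Let $\Omega=\T^3$, $R,a>0$ and $E_0\in L^\infty(0,\infty)$. There are $M=M(R,a)$ and $\omega_*$ such that, for the field \eqref{e.AC} and all data of size at most $R$, there is a global bounded solution, and every bounded solution satisfies $c_j\le M$. Moreover, for any $X\in\cX$ and any global bounded solution, $c_j(t)$ converges exponentially to its mean value in $L^p(\T^3)$, for every $p<\infty$.
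\end{theorem}

\begin{remark}
A classical solution is a bounded solution on each compact subinterval of its lifespan. Theorems~\ref{T2} and~\ref{T3} therefore exclude blow-up of the concentrations for classical solutions. They also show that the force in \eqref{e.u} stays bounded, so the regularity of $u$ is reduced to that of Stokes or Navier-Stokes flow with a bounded force.
\end{remark}

\begin{remark}
The oscillating part of \eqref{e.AC} moves the $j$-th species by at most $a|b_j|$, and $a$ is arbitrarily small. The proof of Theorem~\ref{T1} shows that, for fixed $R$ and $T$, the conclusions of Theorem~\ref{T2} hold on an open dense subset of $\cX$. In particular they hold for a relatively open and dense set of smooth fields.
\end{remark}

\begin{remark}
We do not settle the problem for $E=0$, or for any other field given in advance. The fields \eqref{e.AC} have large amplitude $a\omega$, and genericity is meant in the sense of Baire for the path $X$. For $\beta=1$ we claim neither smoothness nor uniqueness of $u$. We also use $\div u=0$ throughout, so the compressible system of \cite{MW} is not covered.
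\end{remark}

\subsection{Difficulties and strategy of proofs}

A bound for the concentrations in $L^\infty L^2$ implies that they are bounded. Put $q_j=|z_j|c_j$. The $L^2$ balance contains the dissipative terms $\int q_j^3$, which express the repulsion of each species on itself, and the production terms $\int q_j^2q_k$ with $z_jz_k<0$. For two species the former dominate, and this is the cancellation used in \cite{CIL,Le}. For three or more species they do not. The entropy inequality controls the production terms in two dimensions, but is too weak in three.

The applied field moves species of opposite sign in opposite directions, whatever their mobilities. If it oscillates fast, a production term is replaced by its average over relative translations along $e$, distributed according to the arcsine law. This law is singular at the two turning points, and we split it in two. The part near the turning points has mass at most $1/N$ and is absorbed by the self-repulsion. The rest has a bounded density, so it only sees integrals along lines parallel to $e$. That part is two-dimensional, and the entropy controls it.

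The second difficulty is the fluid. The averaging requires $\|u\|_{L^2L^2}=o(\omega)$. But the field exerts a force of size $\omega$ on the fluid, and the energy inequality only gives $\|u\|_{L^2L^2}=O(\omega)$. We use the identity
\[
\varrho E=\partial_tw+\div G,
\]
in which $w$ and $G$ involve $X$ but not $E$. The corrector $W$ is the linear response of the fluid to $\partial_tw$. Because of the no-slip condition we cannot expect a uniform $H^1$ bound for $W$. Maximal regularity does bound it in the Serrin class $L^8L^4$, and this is enough to estimate $u$ in terms of $\sup|X|$ and the bounds on the ions.

Finally, the two estimates must not be circular. Since $\div u=0$, the velocity enters the estimates for the ions only through the averaging error. We can therefore choose the bound for the ions first, then the bound for the fluid, and the frequency last.

Several ideas are borrowed. Reducing a three-dimensional problem to a two-dimensional one by fast oscillation goes back to Babin, Mahalov and Nicolaenko \cite{BMN}. Regularization by averaging along a path, and its validity for generic paths, is the theme of Catellier and Gubinelli \cite{CG} and of Galeati and Gubinelli \cite{GG}. The elimination of $E$ is in the spirit of Doss \cite{Do} and Sussmann \cite{Su}. For a different mechanism, in which transport noise delays blow-up with high probability, see Flandoli and Luo \cite{FL}.

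\subsection{Organization of the paper}

Section~\ref{S2} contains the energy estimates, which hold for every field. In Section~\ref{S3} we prove the averaging estimate and solve the Poisson-Nernst-Planck (PNP) subsystem for a prescribed square integrable velocity. In Section~\ref{S4} we couple it to the fluid by a Galerkin scheme. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S5}, and Theorem~\ref{T3} in Section~\ref{S6}. The Appendix deduces the maximal regularity estimate in the periodic capillary from the known one in the infinite cylinder.

\section{Energy Equations}\label{S2}

We shall use the trace inequality $\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|\,\|f\|_{H^1}$. We also use the elliptic estimate $\|\Phi\|_{W^{2,p}}\le C_p(1+\|\varrho\|_p)$, $1<p<\infty$, in the forms
\begin{equation}\label{e.ell}
\|\Phi\|_\infty\le C(1+\|\varrho\|_{7/4}),\qquad\|\nabla\Phi\|_6\le C(1+\|\varrho\|),\qquad\|\nabla\Phi\|_\infty\le C(1+\|\varrho\|_\infty).
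\end{equation}
The linear map $w\mapsto W$ of \eqref{e.W} satisfies
\begin{equation}\label{e.MR}
\|W\|_{L^pL^q}\le C_{p,q}\|w\|_{L^pL^q},\qquad 2\le p,q<\infty,
\end{equation}
on every interval $(0,T)$; see the Appendix. In particular, $W\in L^pL^4$ for all finite $p$ when $c$ is bounded.

\subsection{The change of unknowns}

\begin{lemma}\label{l.equiv}
Let $E\in L^\infty(0,T)$, and let $u$, $c$ and $\Phi$ be as in the first item of the definition. Then $(u,c)$ is a bounded solution if and only if the $c_j$ solve \eqref{e.c} weakly, with the initial and blocking conditions, and $u$ is a Leray-Hopf solution of \eqref{e.u} with initial value $u_0$.
\end{lemma}

\begin{proof}
Equation \eqref{e.c} reads $\partial_tc_j+b_jE\partial_3c_j+\div J_j=0$. Since $e$ is tangent to the wall, the chain rule shows that its weak form is \eqref{e.cweak}. The substitution $\xi\to X(t)-\xi$ in \eqref{e.w} gives
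\[
(w,G)(x,t)=\sum_jz_j\int_0^{X(t)}(\tilde c_j,\tilde J_j)(x-b_j\xi e,t)\,d\xi .
\]
Differentiating in $t$ and using \eqref{e.cweak}, we find
\begin{equation}\label{e.key}
\partial_tw=\varrho E-\div G,\qquad w(0)=0.
\end{equation}
Thus $(\partial_tw)e\in L^2(0,T;\cV')$. Consider the energy solution of the Stokes system with this force and zero initial value. Its time primitive solves the equation for $Z$, so it coincides with $W$. Hence $W\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$, and by \eqref{e.key} the equation \eqref{e.vweak} is equivalent to the weak form of \eqref{e.u}.

It remains to compare the energy inequalities. Put $f=\varrho(Ee-\nabla\Phi)$. Since $W\in L^8L^4$, it may be used as a test function for $u$, as in Serrin's uniqueness theorem \cite{Se}. Using $((u\cdot\nabla)W,W)=0$, we obtain
\begin{gather*}
(u,W)(t)+2\mu\int_0^t(\nabla u,\nabla W)=\int_0^t\Big[-\beta\big((u\cdot\nabla)v,W\big)+(f,W)+\langle\partial_tw,u_3\rangle\Big],\\
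\tfrac12\|W(t)\|^2+\mu\int_0^t\|\nabla W\|^2=\int_0^t\langle\partial_tw,W_3\rangle .
\end{gather*}
We expand $v=u-W$ in \eqref{e.venergy} and use these identities and \eqref{e.key}. Then \eqref{e.venergy} becomes $\frac12\|u(t)\|^2+\mu\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\int_0^t(f,u)$.
\end{proof}

\subsection{Estimates for the ions}

In the rest of this section $X\in\cX$ and $u\in L^2(0,T;\cH)$ are arbitrary, and $0\le c_j^0\le R$. We assume that $c$ is a \emph{bounded solution of the PNP subsystem}, meaning that the first two items of the definition hold. Note that $J_j\in L^2L^2$ and $c_j\in C([0,T];L^2(\Omega))$.

Let $F\in C^2([0,\infty))$ and test \eqref{e.cweak} with $F'(\tilde c_j)$. Translations along $e$ preserve integrals over $\Omega$. The convective term is $\int u\cdot\nabla\big(c_jF'(c_j)-F(c_j)\big)=0$. Hence
\begin{equation}\label{e.F}
\frac d{dt}\int_\Omega F(c_j)+D_j\int_\Omega F''(c_j)|\nabla c_j|^2=-b_j\int_\Omega c_jF''(c_j)\nabla c_j\cdot\nabla\Phi .
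\end{equation}
Neither $u$ nor $X$ appears in this identity. Taking $F(s)=s$ shows that each mass $\|c_j\|_1$ is conserved. We set
\[
q_j=|z_j|c_j,\qquad \cE=\sum_j\frac{\|q_j\|^2}{|b_j|},\qquad \cD=\sum_j\|\nabla\sqrt{c_j}\|^2+\|\varrho\|^2 .
\]

The first estimate is a variant of the entropy bound in \cite{MW}. It does not use the electrostatic energy, on which the applied field does work.

\begin{lemma}\label{l.ent}
We have $\int_0^T\cD\,dt\le C_R(1+T)$.
\end{lemma}

\begin{proof}
Take $F''(s)=1/(s+\ve)$ in \eqref{e.F}, divide by $D_j$, sum, and let $\ve\to0$. We use monotone convergence on the left and dominated convergence on the right. For $H=\sum_jD_j^{-1}\int(c_j\ln c_j-c_j+1)\ge0$ this gives
\begin{equation}\label{e.H}
\frac{dH}{dt}+4\sum_j\|\nabla\sqrt{c_j}\|^2=-\int_\Omega\nabla\varrho\cdot\nabla\Phi=-\frac1\kappa\|\varrho\|^2-\int_{\partial\Omega}\varrho\,(V-\tau\Phi).
\end{equation}
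By interpolation, $\|\varrho\|_{7/4}\le\|\varrho\|_1^{1/7}\|\varrho\|^{6/7}$. So \eqref{e.ell}, the trace inequality for $\sqrt{c_j}$ and conservation of mass bound the boundary integral by
\[
C_R\big(1+\|\varrho\|^{6/7}\big)\Big(1+\sum_j\|\nabla\sqrt{c_j}\|\Big)\le\sum_j\|\nabla\sqrt{c_j}\|^2+\frac1{2\kappa}\|\varrho\|^2+C_R .
\]
Integration in time finishes the proof.
\end{proof}

\begin{lemma}\label{l.quad}
With $\lambda=1/\max_j|z_j|$,
\begin{equation}\label{e.quad}
\frac{d\cE}{dt}+\lambda\sum_j\|q_j\|_{H^1}^2+\frac1\kappa\sum_j\|q_j\|_3^3\le\frac1\kappa\sum_{z_jz_k<0}\int_\Omega q_j^2q_k+C(1+\cD)\cE .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_j$ be the sign of $z_j$. Take $F(s)=s^2$ in \eqref{e.F}, multiply by $z_j^2/|b_j|$ and integrate by parts. This gives
\[
\frac1{|b_j|}\frac d{dt}\|q_j\|^2+\frac2{|z_j|}\|\nabla q_j\|^2=-\frac{s_j}\kappa\int_\Omega q_j^2\varrho-s_j\int_{\partial\Omega}q_j^2(V-\tau\Phi).
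\]
Since $\varrho=\sum_ks_kq_k$, we have $-s_jq_j^2\varrho\le-q_j^3+\sum_{k:\,z_jz_k<0}q_j^2q_k$. The boundary integral is at most
\[
C(1+\|\varrho\|)\|q_j\|\,\|q_j\|_{H^1}\le\lambda\|q_j\|_{H^1}^2+C(1+\cD)\|q_j\|^2 .
\]
It remains to sum over $j$.
\end{proof}

The last estimate is the usual Moser iteration; compare \cite{BFS,Le}.

\begin{lemma}\label{l.moser}
For every $\Lambda>0$ there is $M_0=M_0(\Lambda,R)\ge R$ such that, if $\cE\le\Lambda$ on $[0,T]$, then
\[
c_j\le M_0,\qquad\int_0^T\|\nabla c_j\|^2\le M_0(1+T).
\]
This remains true if $c_j$ is replaced by $\theta(c_j)$ in $\varrho$ and in the term $c_j\nabla\Phi$ of \eqref{e.J}, where $0\le\theta(s)\le s$.
\end{lemma}

\begin{proof}
In both cases mass is conserved, and $\|\nabla\Phi\|_6\le C_\Lambda$ by \eqref{e.ell}. Take $F(s)=s^p$ with $p\ge2$, and put $\psi=c_j^{p/2}$. Using $\|\psi\|_3\le C\|\psi\|_1^{1/5}\|\psi\|_{H^1}^{4/5}$, we get
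\[
\frac d{dt}\|\psi\|^2+2D_j\|\psi\|_{H^1}^2\le C_\Lambda\,p\,\|\psi\|_3\|\psi\|_{H^1}\le D_j\|\psi\|_{H^1}^2+C_\Lambda\,p^{10}\|\psi\|_1^2 .
\]
The case $p=2$ gives the gradient bound. The numbers $m_p=\max\{R,\sup_t\|c_j(t)\|_p\}$ satisfy $m_p\le(C_\Lambda p^{10})^{1/p}m_{p/2}$ and $m_1\le CR$. The product of the factors $(C_\Lambda p^{10})^{1/p}$ over $p=2,4,8,\dots$ converges, so $c_j$ is bounded as claimed.
\end{proof}

\section{The Poisson-Nernst-Planck Subsystem}\label{S3}

We say that $X\in\cX$ is \emph{$(a,\omega,\delta)$-alternating} on $[0,T]$ if the remainder $X_0(t)=X(t)-a\sin\omega t$ satisfies
\[
|X_0(t)-X_0(s)|<\delta\qquad\text{whenever }s,t\in[0,T]\text{ and }|t-s|\le2\pi/\omega .
\]
The main result of this section is the following. It is essential that $M$ does not depend on $U$.

\begin{proposition}\label{P.ions}
Given $R,T,a>0$, there are $M,\delta>0$ such that for every $U>0$ there is $\omega_*$ with the following property. Suppose that $X$ is $(a,\omega,\delta)$-alternating on $[0,T]$ with $\omega\ge\omega_*$. Let $T'\le T$, $0\le c_j^0\le R$, and let $u\in L^2(0,T';\cH)$ satisfy $\int_0^{T'}\|u\|^2\le U$. Then the PNP subsystem has a unique bounded solution on $[0,T']$, and
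\begin{equation}\label{e.M}
c_j\le M,\qquad\int_0^{T'}\|\nabla c_j\|^2\le M .
\end{equation}
\end{proposition}

\subsection{Averaging of the production terms}

\begin{lemma}\label{l.avg}
Let $X$ be $(a,\omega,\delta)$-alternating on $[0,T]$. Let $c$ be a bounded solution of the PNP subsystem on $[0,T']\subset[0,T]$ that satisfies \eqref{e.M} for some $M$, and let $\int_0^{T'}\|u\|^2\le U$. If $z_jz_k<0$ and $t\le T'$, then
\begin{multline}\label{e.avg}
\int_0^t\!\!\int_\Omega q_j^2q_k\le\frac1N\int_0^t\|q_j\|_3^2\|q_k\|_3+C_a\int_0^t\|q_j\|\,\|q_j\|_{H^1}\|\sqrt{q_k}\|\,\|\sqrt{q_k}\|_{H^1}\\
+C_{M,T}\Big(\delta+\frac{1+\sqrt U}{\omega}\Big),
\end{multline}
where $C_a$ is independent of $M$, $U$, $\omega$ and $\delta$.
\end{lemma}

\begin{proof}
Put $\tilde q_j=|z_j|\tilde c_j$ and $b=b_j-b_k$. Since $b_j$ and $b_k$ have opposite signs, $b\ne0$. Define
\[
g(\xi,s)=\int_\Omega\tilde q_j(y,s)^2\,\tilde q_k(y+b\xi e,s)\,dy\ge0,\qquad\xi\in\R .
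\]
The change of variables $x=y+b_jX(s)e$ shows that $\int_\Omega q_j^2q_k\,dx=g(X(s),s)$.

\smallskip
\noindent{\sl Step 1: regularity of $g$.} We have $g\le CM^3$ and
\[
|\partial_\xi g(\xi,s)|\le\ell(s):=CM^2\|\nabla c_k(s)\|.
\]
Fix $\xi$. We test the equation for $\tilde c_j$ with $\tilde q_j\,\tilde q_k(\cdot+b\xi e)$, and the equation for $\tilde c_k$ with $\tilde q_j^2(\cdot-b\xi e)$. Both test functions belong to $L^2(0,T';H^1)$, because the concentrations are bounded, and the product rule in time follows by Steklov averaging. Thus $g(\xi,\cdot)$ is absolutely continuous, and
\[
|\partial_sg(\xi,s)|\le\gamma(s):=CM\big(\|J_j\|+\|J_k\|\big)\big(\|\nabla c_j\|+\|\nabla c_k\|\big).
\]
By \eqref{e.J} and \eqref{e.ell},
\begin{equation}\label{e.Jbound}
\|J_j\|\le C_M\big(1+\|u\|+\|\nabla c_j\|\big).
\end{equation}
Therefore $\int_0^{T'}\ell\le C_{M,T}$ and $\int_0^{T'}\gamma\le C_{M,T}(1+\sqrt U)$.

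\smallskip
\noindent{\sl Step 2: averaging over a period.} Let $I\subset[0,t]$ be an interval of length $h=2\pi/\omega$. For $s\in I$ and almost every $s'\in I$,
\[
g(X(s),s)\le g(X(s),s')+\int_I\gamma\le g\big(X_0(s')+a\sin\omega s,\,s'\big)+\delta\ell(s')+\int_I\gamma .
\]
Integrating over $(s,s')\in I\times I$ and dividing by $h$, we obtain
\[
\int_Ig(X(s),s)\,ds\le\int_I\bar g+\delta\int_I\ell+h\int_I\gamma,\qquad\bar g(s):=\frac1{2\pi}\int_0^{2\pi}g\big(X_0(s)+a\sin\vartheta,s\big)\,d\vartheta .
\]
We divide $[0,t]$ into such intervals and a leftover interval of length less than $h$. The leftover contributes at most $CM^3h$. Hence $\int_0^t\int_\Omega q_j^2q_k$ is bounded by $\int_0^t\bar g$ plus the last term of \eqref{e.avg}.

\smallskip
\noindent{\sl Step 3: the averaged term.} The angles with $|\cos\vartheta|<1/N$ form a fraction $\frac2\pi\arcsin\frac1N\le\frac1N$ of the circle. For these we use H\"older's inequality $g\le\|q_j\|_3^2\|q_k\|_3$. For the other angles we substitute $\xi=a\sin\vartheta$, which is at most two-to-one with $|d\xi/d\vartheta|\ge a/N$. This gives
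\[
\bar g\le\frac1N\|q_j\|_3^2\|q_k\|_3+\frac N{\pi a}\int_{-a}^ag(X_0+\xi,s)\,d\xi .
\]
The function $g(\cdot,s)$ has period $1/|b|$, and an interval of length $2a$ is covered by at most $2a|b|+1$ periods. By Fubini's theorem,
\begin{equation}\label{e.lines}
\int_{-a}^ag(X_0+\xi,s)\,d\xi\le\Big(2a+\frac1{|b|}\Big)\int_\Sigma\Big(\int_\T q_j^2\,dx_3\Big)\Big(\int_\T q_k\,dx_3\Big)dx'.
\end{equation}
For $f\in H^1(\Omega)$, the function $\phi(x')=\|f(x',\cdot)\|_{L^2(\T)}$ satisfies $\|\phi\|_{L^2(\Sigma)}=\|f\|$ and $\|\nabla\phi\|_{L^2(\Sigma)}\le\|\nabla f\|$. Ladyzhenskaya's inequality in the two-dimensional domain $\Sigma$ then yields
\[
\Big\|\int_\T f^2\,dx_3\Big\|_{L^2(\Sigma)}=\|\phi\|_{L^4(\Sigma)}^2\le C\|f\|\,\|f\|_{H^1}.
\]
We apply the Cauchy-Schwarz inequality in \eqref{e.lines} and use this bound with $f=q_j$ and $f=\sqrt{q_k}$. This proves \eqref{e.avg}.
\end{proof}

\subsection{Stability with respect to the velocity}

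\begin{lemma}\label{l.stab}
Let $c^{(1)}$ and $c^{(2)}$ be solutions of the PNP subsystem on $[0,T]$, both bounded by $M$, with the same $X$ and the same initial data, and with velocities $u^{(1)},u^{(2)}\in L^2(0,T;\cH)$. Then, for $t\le T$,
\[
\sup_{[0,t]}\|c^{(1)}-c^{(2)}\|^2+\int_0^t\|c^{(1)}-c^{(2)}\|_{H^1}^2\le C_{M,T}\int_0^t\|u^{(1)}-u^{(2)}\|^2 .
\]
\end{lemma}

\begin{proof}
We denote differences by a hat. Then
\begin{equation}\label{e.Jdiff}
\hat J_j=\hat c_ju^{(1)}+c_j^{(2)}\hat u-D_j\nabla\hat c_j-b_j\big(\hat c_j\nabla\Phi^{(1)}+c_j^{(2)}\nabla\hat\Phi\big),
\end{equation}
and $\frac12\frac d{dt}\|\hat c_j\|^2=(\hat J_j,\nabla\hat c_j)$ by \eqref{e.cweak}. The first term of \eqref{e.Jdiff} does not contribute, because $\hat c_j^2\in H^1$. Since $\|\nabla\Phi^{(1)}\|_\infty\le C_M$ and $\|\nabla\hat\Phi\|\le C\|\hat c\|$, we get
\[
\frac d{dt}\|\hat c_j\|^2+D_j\|\nabla\hat c_j\|^2\le C_M\big(\|\hat u\|^2+\|\hat c\|^2\big).
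\]
We sum over $j$ and apply Gronwall's inequality.
\end{proof}

Consider a sequence of uniformly bounded solutions whose velocities converge in $L^2L^2$. By Lemma~\ref{l.stab}, \eqref{e.Jdiff} and dominated convergence, the fluxes $J_j$ also converge in $L^2L^2$. The limit is therefore again a bounded solution of the subsystem.

\subsection{Proof of Proposition~\ref{P.ions}}

Uniqueness follows from Lemma~\ref{l.stab}. We prove existence and \eqref{e.M} in three steps.

\smallskip
\noindent{\sl Step 1: choice of the constants.} Let $c$ be a bounded solution on $[0,t_1]\subset[0,T']$ that satisfies \eqref{e.M} there for some $M$. We integrate \eqref{e.quad} in time and insert \eqref{e.avg}. Each index occurs at most $N$ times as $j$ and at most $N$ times as $k$, so
\[
\frac1N\sum_{z_jz_k<0}\|q_j\|_3^2\|q_k\|_3\le\frac1N\sum_{z_jz_k<0}\Big(\frac23\|q_j\|_3^3+\frac13\|q_k\|_3^3\Big)\le\sum_j\|q_j\|_3^3 .
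\]
Thus the first term of \eqref{e.avg} is absorbed by the cubic term of \eqref{e.quad}. For the second term we use Young's inequality and $\|\sqrt{q_k}\|^2\|\sqrt{q_k}\|_{H^1}^2\le C_R(1+\cD)$. We arrive at
\begin{equation}\label{e.gron}
\cE(t)\le\cE(0)+C_1\int_0^t(1+\cD)\cE+C_2\Big(\delta+\frac{1+\sqrt U}\omega\Big),\qquad t\le t_1,
\end{equation}
with $C_1=C_1(R,a)$ and $C_2=C_2(M,T)$.

By Lemma~\ref{l.ent} there is $\Lambda_0=\Lambda_0(R,T,a)$ such that
\[
(\cE(0)+1)\exp\Big(C_1\int_0^{t_1}(1+\cD)\Big)\le\frac{\Lambda_0}2 .
\]
Fix any $\Lambda\ge\Lambda_0$, and put $M=M_0(\Lambda,R)(1+T)$, with $M_0$ from Lemma~\ref{l.moser}. Next choose $\delta$ with $C_2\delta\le\frac12$. Finally, given $U$, choose $\omega_*$ with $C_2(1+\sqrt U)/\omega_*\le\frac12$. Lemma~\ref{l.moser}, \eqref{e.gron} and Gronwall's inequality now show that, for bounded solutions,
\begin{equation}\label{e.boot}
\cE\le\Lambda\text{ on }[0,t_1]\quad\Longrightarrow\quad\cE\le\Lambda/2\text{ on }[0,t_1].
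\end{equation}

\smallskip
\noindent{\sl Step 2: bounded velocities.} Suppose that $u$ is bounded. Let $\theta$ be the continuous function that equals $s$ on $[0,M]$, equals $2M-s$ on $[M,2M]$, and vanishes elsewhere. We replace $c_j$ by $\theta(c_j)$ in $\varrho$ and in the term $c_j\nabla\Phi$. On the torus we also subtract the mean of $\varrho$.

By \eqref{e.ell}, the map $c\mapsto\theta(c_j)\nabla\Phi$ is globally Lipschitz on $L^2(\Omega)$. Picard iteration in the energy space, starting from the linear parabolic theory, therefore gives a solution of the modified problem \eqref{e.cweak} on $[0,T']$. Testing with $(\tilde c_j)_-$ and $(\tilde c_j-2M)_+$ shows that $0\le c_j\le2M$.

The function $\cE$ is continuous and $\cE(0)<\Lambda$. Let $[0,t_1]$ be the largest subinterval of $[0,T']$ on which $\cE\le\Lambda$. On it we have $c_j\le M$ by Lemma~\ref{l.moser}. So the modification is inactive there, and \eqref{e.boot} applies. Hence $t_1=T'$, and \eqref{e.M} holds.

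\smallskip
\noindent{\sl Step 3: general velocities.} Let $\Pi_m$ be the projection onto the first $m$ eigenfunctions of $A$. The velocities $\mathbf 1_{\{\|u(t)\|\le m\}}\Pi_mu$ are bounded, their norms are at most $\|u(t)\|$ at each time, and they converge to $u$ in $L^2L^2$. By Step 2 and Lemma~\ref{l.stab}, the corresponding solutions converge to a bounded solution that satisfies \eqref{e.M}. \qed

\section{Approximation Scheme}\label{S4}

We now couple the ions to the fluid. Throughout this section $X\in\cX$ is arbitrary.

\subsection{The estimate for the velocity}

\begin{lemma}\label{l.fluid}
Given $R,T,M,L>0$, there is $K$ with the following property. Let $T'\le T$, $|X|\le L$ on $[0,T]$, and $\|u_0\|\le R$. Let $c$ be a solution of the PNP subsystem on $[0,T']$ with velocity $\bar u$ that satisfies \eqref{e.M}, and form $w$, $G$ and $W$ from $c$ and $\bar u$. If $v\in L^\infty(0,T';\cH)\cap L^2(0,T';\cV)$ satisfies \eqref{e.venergy} with $u=v+W$, then for $t\le T'$
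\begin{gather}
\|v(t)\|^2+\int_0^t\|\nabla v\|^2\le K\Big(1+\int_0^t\|\bar u\|^2\Big),\label{e.v1}\\
\int_0^t\|v+W\|^2\le K\Big(1+\int_0^t\!\!\int_0^s\|\bar u(r)\|^2\,dr\,ds\Big).\label{e.v2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $R$, $T$, $M$ and $L$. We have $|w|\le C$, so $\|W\|_{L^8L^4}\le C$ by \eqref{e.MR}. We also have $\|\varrho\nabla\Phi\|\le C$, and \eqref{e.Jbound} gives $\|G\|\le C(1+\|\bar u\|+\|\nabla c\|)$. Using $\|v\|_4\le C\|v\|^{1/4}\|\nabla v\|^{3/4}$, we estimate
\[
\big|\big((u\cdot\nabla)v,W\big)\big|\le\big(\|v\|_4+\|W\|_4\big)\|\nabla v\|\,\|W\|_4\le\frac\mu4\|\nabla v\|^2+C\|W\|_4^8\|v\|^2+C\|W\|_4^4 .
\]
The other two terms in \eqref{e.venergy} are at most $\frac\mu4\|\nabla v\|^2+C(1+\|G\|^2)$. Gronwall's inequality gives \eqref{e.v1}. Integrating \eqref{e.v1} in time and adding the bound for $W$ gives \eqref{e.v2}.
\end{proof}

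We define
\begin{equation}\label{e.U}
U(t)=Ke^{Kt},\qquad\text{so that}\qquad K\Big(1+\int_0^tU\Big)=U(t).
\end{equation}
This function depends on $X$ only through $L$.

\subsection{Galerkin approximations and their convergence}

Let $\cT$ be either a single time $T$ or an unbounded set of positive integers. Let $I$ be $[0,T]$ in the first case and $[0,\infty)$ in the second. For each $T\in\cT$, suppose that we are given numbers $M_T$ and $L_T\ge\sup_{[0,T]}|X|$, and let $U_T$ be the corresponding function \eqref{e.U}. Put
\[
\cK=\Big\{\bar u\in L^2_{\rm loc}(I;\cH):\ \int_0^t\|\bar u\|^2\le U_T(t)\ \text{ for all }T\in\cT\text{ and }t\le T\Big\}.
\]

\begin{proposition}\label{P.exist}
Let the data have size at most $R$. Suppose that, for every $\bar u\in\cK$ and $T\in\cT$, the PNP subsystem with velocity $\bar u$ has a bounded solution on $[0,T]$ that satisfies \eqref{e.M} with $M=M_T$. Then \eqref{e.u}-\eqref{e.bc} has a bounded solution on $[0,T]$ for every $T\in\cT$, and these solutions are restrictions of one pair $(u,c)$ defined on $I$.
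\end{proposition}

\begin{proof}
All bounds and convergences below are meant on each interval $[0,T]$ with $T\in\cT$.

\smallskip
\noindent{\sl Step 1: the approximate problem.} Fix $m$. Given $\bar u\in\cK$, let $c$ be the solution of the subsystem, and form $G$ and $W$. Let $v$, with values in $\Pi_m\cH$ and $v(0)=\Pi_mu_0$, solve \eqref{e.vweak} for all $\varphi\in\Pi_m\cH$, where $u=v+W$. This is a system of ordinary differential equations with a quadratic nonlinearity and coefficients in $L^2(0,T)$.

Since $u\in\cH$, we have $((u\cdot\nabla)v,v)=0$. So the choice $\varphi=v$ gives \eqref{e.venergy}. By Lemma~\ref{l.fluid}, $v$ exists on all of $I$. By \eqref{e.v2} and \eqref{e.U}, the map $\Gamma:\bar u\mapsto v+W$ sends $\cK$ into itself.

The map $\Gamma$ is continuous. Indeed, if $\bar u$ converges in $L^2L^2$, then Lemma~\ref{l.stab} and the observation after it show that $G$ and $\varrho\nabla\Phi$ converge in $L^2L^2$. Moreover $w$, and hence $W$, converges in $L^pL^4$ for all finite $p$. The solution of the ordinary differential equation depends continuously on these coefficients.

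The set $\Gamma(\cK)$ is relatively compact. Indeed, $\tilde c_j$ is bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, so it ranges over a relatively compact subset of $L^2L^2$ by the Aubin-Lions lemma. The same is then true of $c_j$, $w$ and $W$, which are images of $\tilde c$ under fixed bounded linear maps. Finally, $v$ is bounded in $H^1(0,T;\Pi_m\cH)$.

The set $\cK$ is nonempty, closed and convex in the Fr\'echet space $L^2_{\rm loc}(I;\cH)$. The Schauder-Tychonoff theorem gives a fixed point $u_m=v_m+W_m$ of $\Gamma$.

\smallskip
\noindent{\sl Step 2: the limit $m\to\infty$.} By \eqref{e.v1}, the sequence $v_m$ is bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$. So $u_m$ is bounded in $L^{8/3}L^4$, and $\partial_tv_m$ is bounded in $L^{4/3}(0,T;\cV')$. As in Step 1, $W_m$ is relatively compact in $L^2L^2$. Along a diagonal subsequence, $v_m\to v$ weakly in $L^2(0,T;\cV)$, in $C_{\rm weak}([0,T];\cH)$ and strongly in $L^2L^2$, and $u_m\to u$ strongly in $L^2L^2$.

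By Lemma~\ref{l.stab}, the concentrations converge to the solution $c$ of the subsystem with velocity $u$. Also $G_m\to G$ and $\varrho_m\nabla\Phi_m\to\varrho\nabla\Phi$ in $L^2L^2$, and $W_m\to W$ in $L^{10}L^4$. In particular $u=v+W$. By interpolation, $u_m\to u$ in $L^{5/2}L^4$. Hence $u_m\otimes u_m$ converges in $L^1L^2$, and $u_m\otimes W_m$ converges in $L^2L^2$. We can therefore pass to the limit in \eqref{e.vweak} and, by lower semicontinuity, in \eqref{e.venergy}.
\end{proof}

\subsection{Uniqueness for the Stokes coupling}

\begin{lemma}\label{l.uniq}
If $\beta=0$, there is at most one bounded solution on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that two solutions agree on $[0,t_0]$, and denote their differences by a hat. All time norms below are taken over $(t_0,t_0+h)$, and $C$ is independent of $t_0$ and $h$. Let $d=\|\hat u\|_{L^2L^2}$. Lemma~\ref{l.stab} gives $\|\hat c\|_{L^\infty L^2}+\|\nabla\hat c\|_{L^2L^2}\le Cd$. By \eqref{e.MR}, $\|\hat W\|_{L^2L^2}\le Ch^{1/2}d$.

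Next, \eqref{e.Jdiff} and \eqref{e.w} show that $\hat G=G'+G''$, where
\[
\|G'\|_{L^2L^{6/5}}\le C\|u^{(1)}\|_{L^2L^3}\,d,\qquad\|G''\|_{L^2L^2}\le Cd .
\]
The difference of the forces $\varrho\nabla\Phi$ is also at most $Cd$ in $L^2L^2$. Let $\varphi$ solve $-\partial_t\varphi+\mu A\varphi=\hat v$ with $\varphi(t_0+h)=0$. Then
\[
\|\nabla\varphi\|_{L^\infty L^2}+\|\nabla\varphi\|_{L^2L^6}\le C\|\hat v\|_{L^2L^2}.
\]
Using $\varphi$ as a test function in the difference of the two equations \eqref{e.vweak}, we obtain $\|\hat v\|_{L^2L^2}\le C(h^{1/2}+\|u^{(1)}\|_{L^2L^3})d$. Consequently
\[
d\le C\big(h^{1/2}+\|u^{(1)}\|_{L^2L^3}\big)\,d .
\]
Since $u^{(1)}\in L^2(0,T;L^3)$, this forces $d=0$ for some $h>0$ independent of $t_0$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Alternating and Generic Fields}\label{S5}

Given $R,T,a,L>0$, we choose constants in the following order.
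\begin{enumerate}
\item Take $M$ and $\delta$ from Proposition~\ref{P.ions}. They depend on $R$, $T$ and $a$.
\item Take $U(t)$ from \eqref{e.U}, for these $R$, $T$, $M$ and $L$.
\item Take $\omega_*$ from Proposition~\ref{P.ions}, for the value $U(T)+1$.
\end{enumerate}
Let $\mathcal O(R,T,a,L)$ be the set of $X\in\cX$ such that $\max_{[0,T]}|X|<L$ and $X$ is $(a,\omega,\delta)$-alternating on $[0,T]$ for some $\omega\ge\omega_*$. For each $\omega$ these are strict inequalities on compact sets, so $\mathcal O(R,T,a,L)$ is open in $\cX$.

\begin{proposition}\label{P.main}
Let $X\in\mathcal O(R,T,a,L)$, and let the data have size at most $R$. Then there is a bounded solution on $[0,T]$. Every bounded solution on an interval $[0,T']\subset[0,T]$ satisfies \eqref{e.M}.
\end{proposition}

\begin{proof}
Existence follows from Propositions~\ref{P.ions} and~\ref{P.exist} with $\cT=\{T\}$.

Let $(u,c)$ be any bounded solution on $[0,T']$, and put $y(t)=\int_0^t\|u\|^2$. Let $t_1\le T'$ be the largest time with $y(t_1)\le U(T)+1$. By Proposition~\ref{P.ions}, including its uniqueness statement, \eqref{e.M} holds on $[0,t_1]$. Then \eqref{e.v2} with $\bar u=u$ gives $y(t)\le K(1+\int_0^ty)$ on $[0,t_1]$. By Gronwall's inequality $y(t_1)\le U(T)$, and so $t_1=T'$.
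\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $X=X_0+a\sin\omega t$, where $X_0$ is Lipschitz with constant $\|E_0\|_\infty$. Take $L=T\|E_0\|_\infty+a+1$. If $\omega\ge\omega_*$ and $2\pi\|E_0\|_\infty/\omega<\delta$, then $X\in\mathcal O(R,T,a,L)$. After enlarging $\omega_*$, the theorem follows from Proposition~\ref{P.main} and Lemma~\ref{l.uniq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Define
\[
\mathcal O_n=\bigcup_{a,L>0}\mathcal O(n,n,a,L),\qquad\mathcal G=\bigcap_{n\ge1}\mathcal O_n .
\]
Each $\mathcal O_n$ is open. To see that it is dense, take any $X_0\in\cX$ and any $a>0$, and let $L>\max_{[0,n]}|X_0|+a$. Since $X_0$ is uniformly continuous on $[0,n]$, the path $X_0+a\sin\omega t$ belongs to $\mathcal O(n,n,a,L)$ for all large $\omega$. It is uniformly within $a$ of $X_0$. The space $\cX$ is completely metrizable, so $\mathcal G$ is a dense $G_\delta$ set by Baire's theorem.

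Let $X\in\mathcal G$. For each $n$ choose $a_n$ and $L_n$ with $X\in\mathcal O(n,n,a_n,L_n)$, and let $M_n$ and $U_n$ be the associated quantities. Assertion (2) follows from Proposition~\ref{P.main} with $n\ge\max\{R,T\}$.

For assertion (1), let the data have size at most $R$, and take $\cT=\{n\in\mathbb N:n\ge R\}$. Every $\bar u\in\cK$ satisfies $\int_0^n\|\bar u\|^2\le U_n(n)$ for $n\in\cT$. So Proposition~\ref{P.ions} verifies the hypothesis of Proposition~\ref{P.exist}, which gives a global bounded solution. Uniqueness for $\beta=0$ is Lemma~\ref{l.uniq}.
\end{proof}

\section{Large-Time Behavior}\label{S6}

In this section $\Omega=\T^3$, and we prove Theorem~\ref{T3}. The point is that, after a time depending only on $R$, the ions no longer need the help of the field. Let $\bar c_j$ be the mean of $c_j$, and put $f_j=c_j-\bar c_j$ and $y=\sum_j\|f_j\|^2$.

\begin{lemma}\label{l.late}
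For every $R$ there are an integer $T_0$ and constants $C_R,\sigma>0$ with the following property. For any $X$ and $u$, any bounded solution of the PNP subsystem on $[0,T]$ with $T\ge T_0$ and $0\le c_j^0\le R$ satisfies $y(t)\le C_Re^{-\sigma t}$ for $T_0\le t\le T$.
\end{lemma}

\begin{proof}
Since mass is conserved, \eqref{e.H} also holds for the relative entropy $H_*=\sum_jD_j^{-1}\int c_j\ln(c_j/\bar c_j)\ge0$. There is no boundary term, so $H_*'+C^{-1}\cD\le0$. The logarithmic Sobolev inequality on $\T^3$ gives $H_*\le C\cD$. Hence, for some $\sigma_0>0$,
\begin{equation}\label{e.tail}
\int_t^T\cD\le CH_*(t)\le C_Re^{-\sigma_0t}.
\end{equation}
Let $\ve\in(0,1)$, to be fixed below. Choose $T_0$ so that the right-hand side is at most $\ve$ for $t=T_0-1$. Then there is $t_0\in[T_0-1,T_0]$ with $\cD(t_0)\le\ve$.

Let $r_j$ be the mean of $\sqrt{c_j}$. The mean of $c_j$ is its best constant approximation in $L^2$, so
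\[
\|f_j\|\le\|c_j-r_j^2\|\le\|\sqrt{c_j}-r_j\|_4\|\sqrt{c_j}+r_j\|_4\le C\|\nabla\sqrt{c_j}\|\,\|\sqrt{c_j}\|_{H^1}.
\]
Thus $y(t_0)\le C_R\ve$.

Now take $F(s)=(s-\bar c_j)^2$ in \eqref{e.F}. This gives
\[
\frac d{dt}\|f_j\|^2+2D_j\|\nabla f_j\|^2=-\frac{b_j}\kappa\int_{\T^3}(f_j^2+2\bar c_jf_j)\varrho\le C\|\nabla f_j\|^2\|\varrho\|+C_R\|f_j\|\,\|\varrho\| .
\]
The total charge is zero, so $\|\varrho\|\le Cy^{1/2}$. By Poincar\'e's inequality there are $y_*,\sigma_1>0$ such that
\begin{equation}\label{e.y}
y'+\sigma_1y\le C_R\cD\qquad\text{as long as }y\le y_* .
\end{equation}
Starting from $t_0$, \eqref{e.tail} and \eqref{e.y} give $y\le C_R\ve$ for as long as $y\le y_*$. We fix $\ve$ with $C_R\ve<y_*$. Then \eqref{e.y} holds on all of $[t_0,T]$. Together with \eqref{e.tail}, it gives the decay for any $\sigma<\min\{\sigma_0,\sigma_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
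By Lemma~\ref{l.late} there is $\Lambda'=\Lambda'(R)$ such that $\cE(t)\le\Lambda'$ for all $t\ge T_0$. We make the choices of Section~\ref{S5} with $T=T_0$, taking $\Lambda\ge2\Lambda'$ in Step 1 of the proof of Proposition~\ref{P.ions}. Let $\omega$ be so large that $X\in\mathcal O(R,T_0,a,L)$, as in the proof of Theorem~\ref{T2}.

Suppose that $u\in L^2_{\rm loc}([0,\infty);\cH)$ satisfies $\int_0^{T_0}\|u\|^2\le U(T_0)+1$. Then \eqref{e.boot} holds for every $t_1>0$: up to time $T_0$ by Step 1, and afterwards because $\Lambda'\le\Lambda/2$. Steps 2 and 3 of that proof now give a bounded solution of the subsystem on every interval $[0,T]$. It satisfies $c_j\le M_0(\Lambda,R)$ and $\int_0^T\|\nabla c_j\|^2\le M_0(\Lambda,R)(1+T)$.

Proposition~\ref{P.exist}, with $\cT=\{n\in\mathbb N:n\ge T_0\}$ and $M_n=M_0(\Lambda,R)(1+n)$, then gives a global bounded solution. By the proof of Proposition~\ref{P.main}, the velocity of any bounded solution satisfies the above bound up to time $T_0$. By Lemma~\ref{l.stab}, its concentrations are therefore at most $M_0(\Lambda,R)$.

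Finally, consider a global bounded solution for an arbitrary $X$. Lemma~\ref{l.late} gives exponential convergence in $L^2$, and in particular $\sup_t\cE<\infty$. By Lemma~\ref{l.moser}, $c$ is bounded uniformly in time. Interpolation gives exponential convergence in $L^p$ for every finite $p$.
\end{proof}

\appendix

\section{Maximal Regularity in the Periodic Capillary}\label{A1}

We prove \eqref{e.MR}. On the torus, $P$ commutes with $\Delta$ and is bounded on $L^q$, so \eqref{e.MR} is maximal regularity for the heat equation.

For the capillary we use the following theorem of Farwig and Ri \cite{FR}. Let $1<p,q<\infty$. The solution $Z$ of the Stokes system in the infinite cylinder $\Sigma\times\R$, with no-slip condition, zero initial value and force $f$, satisfies
\begin{equation}\label{e.FR}
\|\partial_tZ\|_{L^p(0,T;L^q(\Sigma\times\R))}\le C_{p,q}\|f\|_{L^p(0,T;L^q(\Sigma\times\R))}.
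\end{equation}

By density we may assume that $w$ is smooth and vanishes near $t=0$. Then the periodic solution $Z$ of \eqref{e.W} and its pressure $\pi$ are smooth. If $w$ does not depend on $x_3$, then $Z=\zeta(x',t)e$, where $\zeta$ solves the Dirichlet heat equation in $\Sigma$ with source $w$. In this case \eqref{e.MR} is classical. We may therefore assume that $w$, and hence $Z$, has mean zero in $x_3$.

Let $B$ be the periodic primitive of $Z$ in $x_3$ with mean zero in $x_3$. Then $\div B=0$, and $B=0$ on the wall. Fix a nonzero $\chi\in C_c^\infty(\R)$, put $\chi_n(x_3)=\chi(x_3/n)$, and define on $\Sigma\times\R$
\[
Z_n=\chi_nZ+\chi_n'\,(B-B_3e).
\]
This field vanishes on the wall, and $\div Z_n=\chi_n'(Z_3-\partial_3B_3)=0$. Moreover
\[
\partial_tZ_n-\mu\Delta Z_n+\nabla(\chi_n\pi)=\chi_nwe+r_n .
\]
Both $r_n$ and $\partial_tZ_n-\chi_n\partial_tZ$ are $O(1/n)$ pointwise and are supported in $|x_3|\le Cn$. For any smooth periodic function $f$ we have $n^{-1/q}\|\chi_nf\|_{L^q(\Sigma\times\R)}\to\|\chi\|_{L^q(\R)}\|f\|_{L^q(\Omega)}$. We apply \eqref{e.FR} to $Z_n$, divide by $n^{1/q}$, and let $n\to\infty$. This gives \eqref{e.MR}.

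\end{document}
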